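\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{thrm}{Theorem}
\newtheorem*{corllr}{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\sphere}{\mathbb S}
\newcommand{\ball}{\mathbb B}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Completely regular maps with manifold fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Dyer--Hamstrom theorem on local triviality of completely regular maps is shown to hold over strongly countable-dimensional compacta exactly when the fiber, a closed manifold, has dimension at most three. Every closed manifold of dimension at least four is the fiber of a Serre fibration over the Hilbert cube which is not a Hurewicz fibration. This disproves \v{S}\v{c}epin's conjecture on Serre fibrations in dimension four.
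\end{abstract}

\maketitle

\section{Introduction}

A surjection $\pi\colon E\to Z$ of metric compacta is \emph{completely regular} if, for every $z_0\in Z$ and $\varepsilon>0$, the fiber over any point near $z_0$ can be mapped onto $\pi^{-1}(z_0)$ by a homeomorphism moving points less than $\varepsilon$. By the theorem of Dyer and Hamstrom \cite{dh}, such a map is locally trivial provided $\dim Z<\infty$ and the homeomorphism group of the fiber is locally contractible. The second condition holds for all compact manifolds \cite{ce}, \cite{ek}. The subject of this paper is the first condition.

\v{S}\v{c}epin conjectured that for fibers of low dimension no restriction on $\dim Z$ is needed: \emph{a Serre fibration over a locally arcwise connected metric space, all of whose fibers are homeomorphic to one compact manifold of dimension $n\leq 4$, is locally trivial} (see \cite{bcs2}). This is true for $n=1$ \cite{rss}. For $n=2,3$ and an $ANR$ base, Brodsky, Chigogidze and \v{S}\v{c}epin obtained local sections \cite{bcs2}, \cite{bcs3}. The bound on $n$ comes from the connection with the problem of cell-like maps \cite{ds} and from the examples of Dranishnikov \cite{dr} and Dydak--Walsh \cite{dw}, which concern manifolds of dimension at least five. For Hilbert cube fibers, a fibration which is not a bundle was found by Toru\'nczyk and West \cite{tw}. We know of no published counterexample with four-dimensional manifold fibers, and of none with finite-dimensional manifold fibers and an $ANR$ base.

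It turns out that the dividing line runs between dimensions three and four. Let $H(M)$ be the homeomorphism group of a closed manifold $M$, and let $H_\delta(M)$ be its open $\delta$-neighborhood in the space $C(M,M)$ with the supremum metric $d$. We say that $M$ has \emph{property $(U)$} if for each $\varepsilon>0$ there are $\delta>0$ and a continuous map $R\colon H_\delta(M)\to H(M)$ with $d(R(q),q)<\varepsilon$ for all $q$. A compactum is strongly countable-dimensional if it is a countable union of closed finite-dimensional sets.

\begin{thrm}
The following are equivalent for a closed connected manifold $M$ of dimension $n\geq2$:
\begin{itemize}
\item[(a)] $n\leq3$;
\item[(b)] $M$ has property $(U)$;
\item[(c)] every completely regular map with fiber $M$ onto a strongly countable-dimensional compactum is locally trivial.
\end{itemize}
\end{thrm}

For $n\geq4$ the base of our example is a compact $AR$, and even the homotopy lifting property fails (Theorem \ref{T:example}). This gives the next statement, whose case $n=4$ refutes \v{S}\v{c}epin's conjecture.

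\begin{corllr}
For every closed manifold $M$ of dimension $n\geq 4$ there is a completely regular Serre fibration of a compactum onto the Hilbert cube which has all fibers homeomorphic to $M$ and is not a Hurewicz fibration. In particular, it is not locally trivial.
\end{corllr}

Section 2 contains the positive results. Local contractibility allows one to approximate a $k$-parameter family in $H_\delta(M)$ by homeomorphisms, but $\delta$ then depends on $k$. To remove this dependence we adapt the method by which Chigogidze and Valov \cite{cv} proved their Hurewicz type theorems. They attach to each point of the base the set of all maps solving the given problem on the fiber, check that this subset of a function space is highly connected and stable under small motions of the point, and choose a continuous selection (cf.\ \cite{us}). Our sets of solutions consist of homeomorphisms or embeddings. They are not highly connected, but for $n\leq3$ the theorems of Hamstrom, Hatcher and Ivanov remove all obstructions above the $2$-skeleton of the parameter space. Precision is therefore lost only on the $2$-skeleton. Two such selections (Propositions \ref{P:ext} and \ref{P:wrap}) are combined with Kirby's torus trick \cite{ki} and the inversion device of Siebenmann \cite{si}, in the arrangement of Chapman and Ferry \cite{cf}.

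The example is built in Section 3, which can be read independently. It comes from commuting diffeomorphisms with small disjoint supports, placed along a binary tree so that together they produce a long Whitehead product. The pattern is that of iterated Bing doubling \cite{bi} and of Watanabe's families of claspers \cite{wa}, although no results of these papers are used.

\section{Generalized Dyer--Hamstrom theorem in dimensions two and three}

All maps are continuous, and each compact manifold carries a fixed metric. We write $H(N,C)$ for the group of homeomorphisms of $N$ which are the identity on $C$. In this section $|\cdot|$ is the maximum norm and $B^k_r=[-r,r]^k$. Points of $\R^k\times\R^m$ are written as $x=(x',x'')$. A \emph{cell} in an $n$-manifold is an open subset of its interior identified with $\R^n$, and $D_r$ denotes the cube $B^n_r$ of the cell under consideration.

We shall use the following facts. In the first three, $N$ is a closed manifold, $C\subset N$ is compact and $U$ is an open neighborhood of $C$.

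\begin{itemize}
\item[(A)] (Edwards--Kirby \cite[Theorem 5.1]{ek}.) To every embedding $j\colon U\to N$ close enough to the inclusion one can assign, continuously in $j$, a homeomorphism $w(j)\in H(N)$ equal to $j$ on $C$, so that the inclusion goes to the identity.
\item[(B)] $H(N)$ is locally contractible \cite{ce}, \cite{ek}. Since $d$ is right-invariant, any two sufficiently close $h,h'\in H(N)$ are joined by a path $\lambda(h,h',\cdot)$ which depends continuously on $(h,h')$ and whose diameter tends to $0$ uniformly with $d(h,h')$.
\item[(C)] Let $j_t\colon U\to N$, $t\in K$, be a continuous family of embeddings, each agreeing on $C$ with an element of $H(N)$. Then $\{(t,u)\in K\times H(N): u|C=j_t|C\}$ is a principal $H(N,C)$-bundle over $K$. Indeed, (A) provides the local sections $t\mapsto w(j_tj_{t_0}^{-1})u_{t_0}$.
\item[(D)] Let $Y$ be a compact orientable surface or irreducible $3$-manifold, every component of which has nonempty boundary. Then $\pi_iH(Y,\partial Y)=0$ for $i\geq1$. For the tori of dimension $2$ and $3$ the homeomorphism group has $\pi_i=0$ for $i\geq2$.
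\end{itemize}

For surfaces (D) is due to Hamstrom \cite{ham1}, \cite{ham2}. In dimension three it is due to Hatcher and Ivanov \cite{ha76}, \cite{iv}; see \cite[Theorem 2]{ha99} for the smooth statement, and \cite{cerf}, \cite{ha83} for the weak equivalence between the smooth and the topological groups. By passing to the double, (A) and (C) apply also when $\partial N\neq\emptyset$, $C\supset\partial N$, and the embeddings are the identity near $\partial N$.

Up to Theorem \ref{T:U}, $M$ is a closed connected manifold of dimension $n\in\{2,3\}$. A \emph{$\delta$-family} on $M$ is a map $t\mapsto p_t$ from a compact polyhedron $K$ into $H_\delta(M)$. We regard it also as a self-map $p$ of $K\times M$. It is \emph{exact} over an open set $O$ if it maps $p^{-1}(K\times O)$ bijectively, hence homeomorphically, onto $K\times O$. Two families $p$ and $q$, on manifolds having a common open subset $G$, are \emph{isomorphic over $G$} if there is a homeomorphism $\varphi\colon p^{-1}(K\times G)\to q^{-1}(K\times G)$ with $q\varphi=p$.

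The number $\delta$ is always assumed to be sufficiently small. A quantity is called \emph{small} if it has a bound which tends to $0$ with $\delta$, and two maps are \emph{close} if their distance is small. These bounds, and the threshold for $\delta$, may depend on fixed data such as charts, but never on $K$ or $p$.

\begin{lem}\label{L:model}
Let $A\subset O\subset M$ with $A$ compact and $O$ open (possibly empty). There is a small $\delta'$ with the following property. Given a $\delta$-family $p$ exact over $O$, call $h\in H(M)$ a \emph{model} of $p_t$ if $d(h,p_t)<\delta'$ and $h^{-1}|A=p_t^{-1}|A$. Then models can be chosen continuously near any point of $K$, and also over the $2$-skeleton $K^{(2)}$ of any sufficiently fine triangulation of $K$.
\end{lem}

\begin{proof}
If $h$ is close to $p_t$, then $hp_t^{-1}|O$ is close to the inclusion. By (A) we may replace $h$ by $w(hp_t^{-1})^{-1}h$, which satisfies the condition on $A$. This correction is continuous in $(t,h)$, so that condition can be ignored. Locally a constant $h$ will do. If $p$ varies less than $\delta$ on each simplex, choose homeomorphisms at the vertices and extend over the edges and the triangles by (B).
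\end{proof}

\begin{lem}\label{L:hull}
Fix a cell in a compact connected $n$-manifold $N$. If a continuum $L\subset N$ contains $N\setminus D_5$, then every neighborhood $U$ of $L$ contains a continuum $X\supset L$ with $\pi_iH(N,X)=0$ for all $i\geq1$.
\end{lem}

\begin{proof}
Collapse the complement of the cell to the point $\infty$ of $\sphere^n=\R^n\cup\{\infty\}$. Inside the image of $U$ choose a compact connected polyhedral manifold neighborhood $X_0$ of the image of $L$. Let $X$ be its preimage, and let $Y\subset\R^n$ be the closure of its complement. Then $H(N,X)=H(Y,\partial Y)$. If $n=3$, a polyhedral sphere in $\Int Y$ bounds a ball in $\R^3$. This ball misses $X_0$, which is connected and contains $\infty$. So $Y$ is irreducible, and (D) applies.
\end{proof}

\begin{pro}\label{P:ext}
Fix a cell in $M$. Let $\psi$ be an isomorphism over $M\setminus D_1$ from a $\delta$-family $p$ on $M$ to a $\delta$-family $q$ on $M$. Then there is a map $u\colon K\to H(M)$ with $u_t=\psi_t$ on $p_t^{-1}(M\setminus D_4)$ for all $t$.
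\end{pro}

\begin{proof}
For $2\leq r\leq3$ let $P_t^r$ be the component of $p_t^{-1}(M\setminus\Int D_r)$ containing $p_t^{-1}(M\setminus\Int D_4)$. It exists because, for a model $h$ of $p_t$, the connected set $h^{-1}(M\setminus D_{7/2})$ lies between these two sets. Fix $l\geq\max\{3,\dim K\}$ and put $r_i=2+i/l$. Triangulate $K$ so finely that Lemma \ref{L:model} applies and
\begin{equation}\label{E:gap}
p_t^{-1}(M\setminus\Int D_{r_i})\subset p_{s}^{-1}(M\setminus D_{r_{i-1}}),\qquad 1\leq i\leq l,
\end{equation}
whenever $s$ and $t$ lie in one simplex. For $i=2,\dots,l$ we construct a continuous selection over $K^{(i)}$ of the set-valued map
\[
\phi_i(t)=\{u\in H(M): u=\psi_t \text{ on } P_t^{r_i}\}.
\]
A selection of $\phi_l$ is what we need.

Let $h$ and $h'$ be models of $p_t$ and $q_t$. On $M\setminus D_{4/3}$ the embedding $h'\psi_th^{-1}$ is close to the inclusion, so by (A) it agrees on $M\setminus\Int D_{5/3}$ with some $w\in H(M)$. Then $h'^{-1}wh$ equals $\psi_t$ on $p_t^{-1}(M\setminus\Int D_2)$. This can be done for every $t\in K$, and continuously over $K^{(2)}$.

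Suppose that $u$ is a selection of $\phi_{i-1}$ over $K^{(i-1)}$, where $i\geq3$, and let $\sigma$ be an $i$-simplex. The closure $L$ of $\bigcup_{t\in\sigma}P_t^{r_i}$ is a continuum. By (\ref{E:gap}) it lies in the open set $U=\bigcap_{s\in\sigma}p_s^{-1}(M\setminus D_{r_{i-1}})$. Apply Lemma \ref{L:hull}, with the cell transported by the inverse of a model. Since the resulting $X$ is connected, $P_t^{r_i}\subset X\subset P_t^{r_{i-1}}$ for all $t\in\sigma$. By (C), the homeomorphisms agreeing with $\psi_t$ on $X$ form a principal $H(M,X)$-bundle over $\sigma$. Its section $u|\partial\sigma$ extends over $\sigma$ because $\pi_{i-1}H(M,X)=0$, and the extension is a selection of $\phi_i$.
\end{proof}

Let $n=k+m$ with $m\geq1$. Denote by $\widehat\R^j$ the one-point compactification of $\R^j$ for $j\geq1$, and a point for $j=0$. Put $M'=\widehat\R^k\times\widehat\R^m$.

\begin{pro}\label{P:wrap}
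Let $\R^k\times\R^m$ be an open subset of $M$, and let $a,r>0$. There is a compact set $C\subset B^k_{a+1}\times\R^m$ with the following property. For every $\delta$-family $p$ on $M$ which is exact over $\{|x'|>a\}$ there is a $\delta_1$-family $F$ on $M'$, with $\delta_1$ small, which is exact over $M'\setminus C$ and isomorphic to $p$ over $\R^k\times\Int B^m_r$.
\end{pro}

\begin{proof}
Let $\T^m=\R^m/4r\Z^m\supset B^m_r$, and choose a closed cube $Q\subset\T^m\setminus B^m_r$. A punctured torus can be immersed in $\R^m$ (see \cite{ki}), so there is a map $\alpha_0\colon\T^m\to\R^m$ which is the identity on $B^m_r$ and an immersion near $\T^m\setminus\Int Q$. Put
\[
N=B^k_{a+1}\times\T^m,\qquad \alpha=\id\times\alpha_0\colon N\to M.
\]
Let $N_0=\{x\in N:|x'|\geq a+3/4\}$ and $\mathcal H=H(N,N_0)$. By (D), $\pi_i\mathcal H=0$ for $i\geq2$. Fix a cell in $N$ which misses $N_0\cup(B^k_{a+1}\times B^m_r)$ and has $D_1=B^k_{a+1/2}\times Q$. Models are taken with respect to $A=\alpha(\{|x'|\geq a+1/4\})$. Consider the pullback
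\[
P_t=\{(y,x)\in M\times N: p_t(y)=\alpha(x)\},\qquad \rho_t(y,x)=x.
\]

\medskip
{\em Claim $1$. Every model $h$ of $p_t$ determines, continuously in $(t,h)$, an embedding $g_h\colon\rho_t^{-1}(N\setminus\Int D_1)\to N$ which is close to $\rho_t$, equals $\rho_t$ over $N_0$, and has $N\setminus\Int D_{3/2}$ in its image.}

\medskip
If $|x'|\geq a+1/2$, put $g_h(y,x)=x$. If $x''\notin\Int Q$, let $g_h(y,x)$ be the unique point $\tilde x$ near $x$ with $\alpha(\tilde x)=h(y)$. Since $h(y)=p_t(y)$ whenever $|x'|\geq a+1/4$, the two rules agree, and $\alpha g_h(y,x)=h(y)$ in both cases. Thus $g_h(y,x)$ determines $y$, hence $\alpha(x)$, and hence $x$, by local injectivity of $\alpha$ near $\{x''\notin\Int Q\}$.

Given $\tilde x\notin\Int D_{3/2}$, put $y=h^{-1}\alpha(\tilde x)$. Let $x=\tilde x$ if $|\tilde x'|\geq a+1/2$, and otherwise let $x$ be the point near $\tilde x$ with $\alpha(x)=p_t(y)$. Then $g_h(y,x)=\tilde x$. This proves Claim 1.

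For $2\leq s\leq3$ let $P_t^s$ be the component of $\rho_t^{-1}(N\setminus\Int D_s)$ containing $\rho_t^{-1}(N\setminus\Int D_4)$. It exists as before, and it contains $g_h^{-1}(N\setminus D_{7/2})$. Call an embedding $P_t^s\to N$ \emph{admissible} if it has the form $ug_h$ with $u\in\mathcal H$. This notion does not depend on the model: by (A), $g_{h'}g_h^{-1}$ agrees on $N\setminus\Int D_{7/4}$ with an element of $\mathcal H$.

\medskip
{\em Claim $2$. There are admissible embeddings $g_t\colon P_t^3\to N$, $t\in K$, and a triangulation of $K$ such that over each closed simplex $g_t=u_tg_{h_t}$, where $u_t\in\mathcal H$ and the models $h_t$ are continuous in $t$.}

\medskip
Let $l$ and $r_i$ be as in the previous proof. First cover $K$ by the interiors of finitely many compact sets carrying continuous models. Then take a triangulation so fine that Lemma \ref{L:model} applies, each simplex $\sigma$ lies in one of these sets, and the corresponding embeddings $e_t=g_{h_t}$ satisfy
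\[
e_t\rho_t^{-1}(N\setminus\Int D_{r_i})\subset e_s\rho_s^{-1}(N\setminus D_{r_{i-1}}),\qquad s,t\in\sigma,\quad 1\leq i\leq l.
\]
We select admissible embeddings of $P_t^{r_i}$ over $K^{(i)}$. Over $K^{(2)}$ they are given by Lemma \ref{L:model} and Claim 1.

Let $\sigma$ be an $i$-simplex with $i\geq3$. The closure $L$ of $\bigcup_{t\in\sigma}e_t(P_t^{r_i})$ lies in one component $U$ of the open set $\bigcap_{s\in\sigma}e_s\rho_s^{-1}(N\setminus D_{r_{i-1}})$, and $e_t^{-1}(U)\subset P_t^{r_{i-1}}$ for $t\in\sigma$. Choose $X$ by Lemma \ref{L:hull}. For $t\in\partial\sigma$ the embeddings $j_t=g_te_t^{-1}\colon U\to N$ are already defined, and each is the restriction of an element of $\mathcal H$. By (C), the homeomorphisms agreeing with $j_t$ on $X$ form a principal $H(N,X)$-bundle over $\partial\sigma\cong\sphere^{i-1}$. This bundle is trivial, as $\pi_{i-2}H(N,X)=0$. A section is a map $u\colon\partial\sigma\to\mathcal H$, which extends over $\sigma$ because $\pi_{i-1}\mathcal H=0$. Put $g_t=u_te_t$ on $P_t^{r_i}$. For $t\in\partial\sigma$ this is a restriction of the old embedding, and Claim 2 follows.

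\medskip
Let $c\colon N\to N$ be a radial map which collapses $D_5$ to its center $o$, is injective elsewhere, and is the identity off $D_6$. It is a limit of elements of $\mathcal H$. Define $q_t\colon N\to N$ to be $c\rho_tg_t^{-1}$ on $g_t(P^3_t)$, and to be $o$ elsewhere.

\medskip
{\em Claim $3$. The family $q$ is continuous, each $q_t$ is close to an element of $\mathcal H$, $q_t|N_0=\id$, and $g$ identifies $\rho$ with $q$ over $N\setminus D_6$.}

\medskip
Over a simplex write $g_t=u_te_t$. Then $q_tu_t$ equals $c\rho_te_t^{-1}$ on $N\setminus D_{7/2}$ and equals $o$ on $\Int D_{9/2}$. So $q_tu_t$ is jointly continuous and close to $c$. The other assertions follow from the definitions.

\medskip
It remains to unwrap the torus. Let $\tilde c$ be the lift of $c$ to $B^k_{a+1}\times\R^m$ which is the identity off the preimage of $D_6$. For $t\in K^{(2)}$ the map $q_t$ is close to $c$, and we take its lift $\tilde q_t$ close to $\tilde c$. This choice extends uniquely over the remaining simplices. The maps $\tilde q_t$ commute with the deck transformations and are the identity over $N_0$. Extend them by the identity to $\R^n$. Each is then at bounded distance from the identity, and is close to a homeomorphism with the same properties.

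Let $J$ be a uniformly continuous radial homeomorphism of $\R^n$ onto a large open cube, which does not increase norms and is the identity on $B^k_{a+1}\times B^m_r$. Conjugation by $J$ takes maps at bounded distance from the identity to maps which extend by the identity over $M'$. Let $F_t$ be this extension of $J\tilde q_tJ^{-1}$, and let $C$ be the closure of $J(B^k_{a+1}\times\R^m)$. Then $F$ is continuous, each $F_t$ is close to a homeomorphism, and $F$ is exact over $M'\setminus C$ and over $\{|x'|>a+3/4\}$. Over $\Int(B^k_{a+1}\times B^m_r)$ the families $p$, $\rho$, $q$, $\tilde q$ and $F$ are successively identified. Since $p$ and $F$ are both exact over $\{|x'|>a+3/4\}$, the identification extends over $\R^k\times\Int B^m_r$.
\end{proof}

\begin{lem}\label{L:handle}
Let $\R^k\times\R^m$ be open in $M$, where $m\geq1$, and let $a>0$. There are a compact set $B\subset\R^k\times\R^m$ and an open neighborhood $V$ of $\R^k\times\{0\}$ with the following property. For every $\delta$-family $p$ exact over $\{|x'|>a\}$ there is a $\delta_1$-family $p'$, with $\delta_1$ small, such that $p'$ is exact over $V$, $p_t'=p_t$ off $p_t^{-1}(B)$, and $p_t'(p_t^{-1}(B))\subset B$.
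\end{lem}

\begin{proof}
Proposition \ref{P:wrap} gives a family $F$ on $M'$ and an isomorphism $\varphi$ from $p$ to $F$ over $G=\R^k\times\Int B^m_3$. Apply the same proposition to $F$ in the chart $\R^k\times(\widehat\R^m\setminus\{0\})$, with coordinates $(x',x''/|x''|^2)$. We obtain a family $F'$ on $M'$ which is exact off a compact set $C'\subset B^k_{a+2}\times(\widehat\R^m\setminus\{0\})$, and an isomorphism $\psi$ from $F$ to $F'$ over $\R^k\times(\widehat\R^m\setminus B^m_1)$. Both families are exact where $|x'|>a+2$, so $\psi$ extends over the complement of $B^k_{a+2}\times B^m_1$.

Fix a cell in $G$ with $D_1=B^k_{a+2}\times B^m_1$, and take $u\colon K\to H(M')$ from Proposition \ref{P:ext}. Since $u_t$ maps $F_t^{-1}(M'\setminus D_4)$ onto $F_t'^{-1}(M'\setminus D_4)$, it maps $F_t^{-1}(D_4)$ onto $F_t'^{-1}(D_4)$. Put
\[
p_t'=F_t'u_t\varphi_t\ \text{ on }p_t^{-1}(G),\qquad p_t'=p_t\ \text{ on }p_t^{-1}(M\setminus D_4).
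\]
The two formulas agree on the overlap, and $p'$ is isomorphic to $F'$ over $G$. We take $B=D_4$ and $V=G\setminus C'$.

To see that $p_t'$ is close to a homeomorphism, let $h$ and $h'$ be models of $p_t$ and $F_t'$. Then $j=h'u_t\varphi_th^{-1}$ embeds $D_8$ into the cell, and it is close to the inclusion on $D_8\setminus D_5$. By (A) some $w\in H(M)$ close to the identity equals $j$ on $\partial D_7$. The balls $j(D_7)$ and $w(D_7)$ lie in the cell and have the same boundary, so they coincide. The homeomorphism equal to $jh$ on $h^{-1}(D_7)$ and to $wh$ elsewhere is close to $p_t'$.
\end{proof}

\begin{thm}\label{T:U}
Every closed connected manifold $M$ of dimension $2$ or $3$ has property $(U)$.
\end{thm}

\begin{proof}
We first show that for each $\varepsilon>0$ there is $\delta>0$ such that every $\delta$-family $p$ is $\varepsilon$-close to a map $K\to H(M)$. Triangulate $M$ with mesh less than $\varepsilon/(2n+1)$. We make $p$ exact over a neighborhood of the $(n-1)$-skeleton $A$, treating the simplices one at a time in order of dimension.

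Suppose that $\tau$ is the next $k$-simplex and that exactness holds over a neighborhood $O$ of the earlier simplices. The open star of the barycenter of $\tau$ in the barycentric subdivision is a chart $\R^k\times\R^m$. It meets the $k$-skeleton exactly in $\R^k\times\{0\}=\Int\tau$, and its slices $\{x'\}\times\R^m$ approach $\partial\tau$ as $|x'|\to\infty$. Hence $\{|x'|>a\}\subset O$ for some $a$, and Lemma \ref{L:handle} gives a family exact over $(O\setminus B)\cup V$. This set is a neighborhood of $\tau$ and of the earlier simplices. It does not depend on the family, so one $\delta$ serves for all the finitely many steps. The stars belonging to a given $k$ are disjoint. Therefore each value $p_t(y)$ is changed at most $n$ times, each time within one star.

Let $p'$ be the final family. By Lemma \ref{L:model} and (C), the homeomorphisms equal to $p_t'^{-1}$ on $A$ form a principal $H(M,A)$-bundle over $K$. The group $H(M,A)$ is contractible by the Alexander trick, so there is a section $v$. For an $n$-simplex $\tau$, the connected set $p_t'v_t(\Int\tau)$ misses $A$, and $p_t'v_t$ is the identity on $\partial\tau$. Thus $p_t'v_t(\tau)\subset\tau$, and consequently $d(p_t,v_t^{-1})<\varepsilon$.

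The same conclusion, with a smaller $\delta$, holds over any countable locally finite polyhedron. Indeed, cover it by the interiors of compact subpolyhedra $K_i$ with $K_i\cap K_j=\emptyset$ for $|i-j|>1$, approximate over each $K_i$, and interpolate on the overlaps by (B). Finally, $H_\delta(M)$ is a separable $ANR$, being open in $C(M,M)$. Its identity map is therefore a uniform limit of maps factoring through such polyhedra \cite[Chapter IV]{hu}. This gives $(U)$.
\end{proof}

In the rest of this section the dimension of $M$ is arbitrary.

\begin{thm}\label{T:sum}
Let $M$ be a closed manifold with property $(U)$, and let $\pi\colon E\to Z$ be a completely regular map of compacta with fiber $M$. If $A\subset Z$ is closed and the restrictions of $\pi$ over $A$ and over $Z\setminus A$ are locally trivial, then $\pi$ is locally trivial.
\end{thm}

\begin{proof}
We may replace $Z$ by any compact neighborhood of a given point of $A$. Since $M$ is an $ANR$, we can then assume that there is a map $p\colon E\to M$ whose restriction $p_z$ to $E_z=\pi^{-1}(z)$ is a homeomorphism for all $z\in A$. Let $\delta(z)$ be the distance from $p_z$ to the set of homeomorphisms $E_z\to M$. By complete regularity, $\delta(z)\to0$ as $\dist(z,A)\to0$.

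Choose maps $R_i\colon H_{\delta_i}(M)\to H(M)$ which are $\varepsilon_i$-close to the inclusions. Here $\delta_i\leq\varepsilon_i$, both sequences decrease to $0$, and $\lambda$ is defined on all $2\varepsilon_1$-close pairs. Choose $r_i$ strictly decreasing to $0$ so that $\delta(z)<\delta_i$ whenever $\dist(z,A)\leq r_i$. We may assume that $\dist(z,A)\leq r_2$ on $Z$.

Let $\Phi$ be the principal bundle over $Z\setminus A$ whose fiber consists of all homeomorphisms $h\colon E_z\to M$. Consider the map
\[
\Phi\to(Z\setminus A)\times H(M),\qquad (z,h)\mapsto(z,R_1(p_zh^{-1})).
\]
Locally $\Phi$ has sections $k_z$ with $d(k_z,p_z)<\delta_1$. Over the domain of such a section, $\lambda$ gives a fiberwise homotopy from our map to the homeomorphism $(z,h)\mapsto(z,k_zh^{-1})$. By Dold's theorem \cite[Theorem 3.3]{do}, a map over a paracompact base which is locally a fiber homotopy equivalence is a fiber homotopy equivalence. Hence $\Phi$ has a global section $h_z$.

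Put $q_z=p_zh_z^{-1}$. For $r_{i+2}\leq\dist(z,A)\leq r_{i+1}$ define
\[
u_z=\lambda\big(R_i(q_z),R_{i+1}(q_z),s\big)\,h_z,\qquad s=\frac{r_{i+1}-\dist(z,A)}{r_{i+1}-r_{i+2}},
\]
and let $u_z=p_z$ for $z\in A$. Each $u_z\colon E_z\to M$ is a homeomorphism, and $d(u_z,p_z)\to0$ as $\dist(z,A)\to0$. So the maps $u_z$ form a continuous map $u\colon E\to M$, and $(\pi,u)\colon E\to Z\times M$ is a homeomorphism.
\end{proof}

\begin{cor}\label{C:scd}
If $M$ has property $(U)$, then every completely regular map with fiber $M$ onto a strongly countable-dimensional compactum $Z$ is locally trivial.
\end{cor}

\begin{proof}
The points of $Z$ near which the map is not trivial form a closed set $A$. If $A\neq\emptyset$, the Baire theorem gives a point of $A$ with a compact neighborhood $W$ such that $\dim(W\cap A)<\infty$. The map is locally trivial over $W\cap A$ by the Dyer--Hamstrom theorem, hence over $W$ by Theorem \ref{T:sum}. This contradicts the definition of $A$.
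\end{proof}

\section{Fibers of dimension at least four}

In this section $n\geq4$, $|\cdot|$ is the Euclidean norm, $\R^3\subset\R^4\subset\R^n$, and $\sphere^1=\R/\Z$. A loop of based maps $\sphere^2\to X$ determines an element of $\pi_1(\Omega^2X)=\pi_3(X)$, which we call its \emph{class}. The Hopf class in $\pi_3(\sphere^2)$ is denoted by $\eta$.

\begin{lem}\label{L:loop}
Let $(x,a,b)$ be the coordinates in $\sphere^2\times\R\times\R$. There are a smooth $3$-ball $\Delta\subset\sphere^2\times[1,2]\times\{0\}$ meeting the level $a=1$, and a smooth loop of embeddings $j_t\colon\partial\Delta\to\sphere^2\times\R^2$ starting at the inclusion, which preserves $a$, is stationary where $a\leq4/3$, and has class $\pm2\eta$.
\end{lem}

\begin{proof}
Let $C$ be a small round open cap about the north pole, and let $\rho_\theta$ be the rotation by $\theta$ about the polar axis. Obtain $\Delta$ from $(\sphere^2\setminus C)\times[1,2]$ by rounding the corners in a rotationally symmetric way. The part of $\partial\Delta$ with $4/3\leq a\leq5/3$ is then the tube $\partial C\times[4/3,5/3]$. Identify the product of the open northern hemisphere and the $b$-axis with $\R^3$, so that $\partial C$ is the unit circle of $\R^2$ and $\rho_\theta$ is the rotation about the third axis.

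The loop $\rho_{4\pi t}$ is null-homotopic in $SO(3)$. So there is a smooth map $Q\colon\sphere^1\times[4/3,5/3]\to SO(3)$ such that $Q(t,a)=1$ for $t=0$ and for $a$ near $4/3$, while $Q(t,a)=\rho_{4\pi t}$ for $a$ near $5/3$. Let $j_t$ be the identity below the tube, the rotation $\rho_{4\pi t}$ above it, and $(x,a)\mapsto(Q(t,a)x,a)$ on the tube. These maps are embeddings.

To find the class, project to $\sphere^2$ and collapse the northern hemisphere to the pole, equivariantly with respect to the rotations. The tube goes to the pole. The loop becomes the sum of a constant loop and the loop obtained by rotating a map of degree $\pm1$ through two full turns. One full turn represents $\pm\eta$, since $J\colon\pi_1SO(2)\to\pi_3(\sphere^2)$ is an isomorphism.
\end{proof}

Let $B\subset\R^n$ be the closed ball of radius $3$ about the origin, and let $\ball^3$ be the ball bounded by $\sphere^2$.

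\begin{pro}\label{P:tree}
For every $\delta\in(0,1/2)$ there are a torus $T$ and continuous families of maps $p_t\colon\R^n\to\R^n$ and $f_t\colon\sphere^2\to\R^n$, $t\in T$, such that:
\begin{itemize}
\item[(1)] $p_t(B)\subset B$, $p_t$ is the identity off $B$, and $p_t$ is $\delta$-close to a homeomorphism supported in $B$;
\item[(2)] $|p_tf_t(x)|<2\delta$ for all $t$ and $x$;
\item[(3)] $f$ has no extension $F\colon T\times\ball^3\to\R^n$ with $|p_tF_t(x)|<1/2$ for all $t$ and $x$.
\end{itemize}
\end{pro}

\begin{proof}
Fix an integer $r>10/\delta$. Let $\Gamma$ be the binary tree whose vertices are the words $v$ in $0,1$ of length $|v|\leq r$, with edges from $v$ to $v0$ and $v1$. Words of length $r$ are \emph{leaves}, and $V$ is the set of the other vertices. Embed $\Gamma$ in $\R^2$ with straight edges, so that the root $\emptyset$ is the origin and the coordinates of $v$ satisfy $x_1=|v|/r$ and $|x_2|\leq1/r$. Choose disjoint round $3$-balls $\Delta_v\subset\R^3$ of diameter less than $1/r$, where $\Delta_v$ is tangent to $\R^2$ at $v$. Put $S_v=\partial\Delta_v$ and
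\[
W=(\R^3\setminus\{\text{centers of the balls at the leaves}\})\times\R^{n-3}.
\]
Then $W$ is homotopy equivalent to the wedge of the spheres at the leaves, and $W$ contains the open unit ball. For $v\in V$ let
\[
X_v=\Delta_v\cup[v,v0]\cup[v,v1]\cup S_{v0}\cup S_{v1}\ \simeq\ \sphere^2\vee\sphere^2.
\]
Distinct sets $X_u$ and $X_v$ meet only if $u$ and $v$ are adjacent. Choose open neighborhoods $O_v\subset W\cap B$ of $X_v$, of diameter less than $\delta$, such that $O_v$ misses $O_u$ whenever $X_v$ misses $X_u$, and $O_v$ misses every ball $\Delta_u$ which $X_v$ misses.

\medskip
{\em Claim $1$. Let $U$ be an open regular neighborhood of $X_v$. There is an isotopy $g_s$, $0\leq s\leq1$, with $g_0=\id$ and with compact support in $U\setminus\Gamma$, such that $g_1$ is the identity near $S_v$ and the loop $g_s|S_v$ has class $([S_{v0}]+[S_{v1}])\circ(\pm2\eta)\in\pi_3(U)$.}

\medskip
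The boundary of a thin regular neighborhood in $\R^3$ of $\Delta_{v0}\cup[v0,v]\cup[v,v1]\cup\Delta_{v1}$ is a smooth sphere $\Sigma\subset U$ representing $[S_{v0}]+[S_{v1}]$. Place the ball $\Delta$ and the loop of Lemma \ref{L:loop} in $U\cap\R^4$ as follows: $\sphere^2$ becomes $\Sigma$, the $b$-axis becomes the normal direction of $\Sigma$ in $\R^3$, and $x_4=\kappa a$ with $\kappa>0$ very small. Join $\Delta_v$ to the bottom of $\Delta$ by a thin three-dimensional band in $U\setminus\Gamma$, running between the levels $x_4=0$ and $x_4=\kappa$. The union is a smooth $3$-ball $\Delta'$. Our loop extends by the identity to a loop of embeddings of $\partial\Delta'$ with the required class.

An isotopy supported in $U\setminus\Gamma$ shrinks $\Delta'$ onto $\Delta_v$. Conjugating by its final map, we get a loop of embeddings of $S_v$ which has the same class, is stationary near $v$, and meets $\Gamma$ only at $v$. Extend this loop to an ambient isotopy with compact support in $U\setminus\Gamma$. The final diffeomorphism fixes $S_v$ pointwise. It acts on the trivial normal bundle of $S_v$ by a map $S_v\to GL_{n-2}(\R)$ equal to $1$ near $v$, and this map is null-homotopic because $\pi_2GL_{n-2}(\R)=0$. By uniqueness of tubular neighborhoods, a further isotopy, fixed on $S_v$ and near $\Gamma$, makes the diffeomorphism the identity near $S_v$. This proves Claim 1.

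\medskip
We now choose open regular neighborhoods $U_v\subset O_v$ of $X_v$ and isotopies $g^v$ as in Claim 1, proceeding from the leaves toward the root. Put $\gamma_v=g^v_1$. If $u\in V$ is a child of $v$, then $\supp\gamma_u$ misses $X_v$, so we can take $U_v$ disjoint from $\supp\gamma_u$. As a result,
\begin{equation}\label{E:supp}
\supp\gamma_u\cap U_v=\emptyset\quad\text{whenever } u\neq v \text{ and } |u|\geq|v|.
\end{equation}
In particular, the diffeomorphisms $\gamma_v$ have disjoint supports, and every element of the group they generate moves points less than $\delta$.

Extend $g^v$ to all real times by $g^v_{s+1}=g^v_s\gamma_v$. For $t\in\R^V$ let $G(t)$ be the composition of the maps $g^v_{t_v}$, those with shorter words being applied first. Maps belonging to words of equal length commute. By (\ref{E:supp}),
\begin{equation}\label{E:period}
G(t+e_v)=G(t)\gamma_v
\end{equation}
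for each basis vector $e_v$. All $\gamma_v$ are the identity on $S_\emptyset$, so $f_t=G(t)|S_\emptyset$ is defined for $t\in T=\R^V/\Z^V$. Each $G(t)$ preserves $W$, and hence $f$ takes values in $W$.

\medskip
{\em Claim $2$. The map $f\colon T\times S_\emptyset\to W$ does not extend over $T\times\Delta_\emptyset$.}

\medskip
We use rational coefficients and put $\Lambda=H^*(T)$, the exterior algebra on generators $\theta_v$, $v\in V$. A family of based maps $X\to Y$ parametrized by $T$ gives a map $T\times\Omega X\to\Omega Y$ which is multiplicative for each $t$. Since $\Lambda\otimes H_*(\Omega Y)=\operatorname{Hom}(H_*(T),H_*(\Omega Y))$, the family induces a homomorphism of graded $\Lambda$-algebras
\[
\Lambda\otimes H_*(\Omega X)\to\Lambda\otimes H_*(\Omega Y).
\]
This homomorphism is a homotopy invariant, and it respects composition of families. All our spaces are simply connected and all our isotopies fix $\Gamma$, so base points can be moved along $\Gamma$. By the Bott--Samelson theorem, the loop homology of a wedge of $2$-spheres is the free associative algebra with one generator of degree one for each sphere. Let $\xi_v$ be the generator belonging to $S_v$.

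Let $G^v(t)$ be the part of the composition $G(t)$ formed by $v$ and its descendants; for a leaf it is the identity. As above, $G^v(t)|S_v$ is a family of based maps $S_v\to W$ parametrized by $T$. Denote by $w_v\in\Lambda\otimes H_*(\Omega W)$ the image of $\xi_v$ under this family. For a leaf, $w_v=\xi_v$.

For $v\in V$ we have $G^v(t)=G^{v0}(t)G^{v1}(t)g^v_{t_v}$. The family $g^v_{t_v}\colon S_v\to U_v$ starts at a null-homotopic map, and the adjoint of $\eta$ has Hurewicz image $\pm\xi^2\in H_2(\Omega\sphere^2)$. So, by Claim 1, this family sends $\xi_v$ to $\pm2\theta_v(\xi_{v0}+\xi_{v1})^2$. By (\ref{E:supp}), the maps $G^{v0}(t)G^{v1}(t)\colon U_v\to W$ also form a family parametrized by $T$. Its restriction to $S_{vj}$ is $G^{vj}(t)$, because the two subtrees have disjoint supports. Therefore
\[
w_v=\pm2\,\theta_v\,(w_{v0}+w_{v1})^2 .
\]

By induction, $w_v$ is a $\Lambda$-linear combination of monomials of length $2^{r-|v|}$ in the generators at the leaves below $v$. Consider the monomial which contains each of these generators once, in lexicographic order. In the square above it arises only from $w_{v0}w_{v1}$. Hence its coefficient in $w_v$ is a nonzero multiple of the product of the $\theta_u$, taken over $v$ and its descendants in $V$. These generators are distinct, so $w_\emptyset\neq0$.

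An extension over $T\times\Delta_\emptyset$ would make $f$ homotopic, as a family of based maps, to the constant family. That would give $w_\emptyset=0$, and Claim 2 is proved.

\medskip
Choose a continuous compactly supported function $\mu\geq0$ on $\R^V$ whose integer translates sum to $1$. Put
\[
p_t(y)=\sum_{k\in\Z^V}\mu(t+k)\,G(t+k)^{-1}(y).
\]
This expression is periodic in $t$. By (\ref{E:period}), $p_t$ is $\delta$-close to $G(t)^{-1}$, which gives (1) and (2). If $F$ were an extension as in (3), then $|G(t)^{-1}F_t(x)|<1/2+\delta<1$. Thus $G(t)^{-1}F_t(x)\in W$, and so $F_t(x)\in W$, contrary to Claim 2.
\end{proof}

\begin{thm}\label{T:example}
Let $M$ be a closed manifold of dimension $n\geq4$. There are a strongly countable-dimensional compact $AR$ $Z$ and a completely regular Serre fibration $\pi\colon E\to Z$, with $E$ compact and all fibers homeomorphic to $M$, which is not a Hurewicz fibration.
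\end{thm}

\begin{proof}
Take $T_i$, $p^i$ and $f^i$ from Proposition \ref{P:tree} for a sequence $\delta_i\to0$. Let $Z$ be the union of the cones over the tori $T_i$, glued at a common vertex $o$ and metrized so that their diameters tend to $0$. Then $Z$ is a strongly countable-dimensional compactum. It is contractible, and it deforms onto finite polyhedra by arbitrarily small homotopies, so it is an $AR$ \cite[Chapter IV]{hu}.

Write the points of the $i$-th cone other than $o$ as $z=(t,s)$, where $t\in T_i$ and $0<s\leq1$. Fix a chart $\R^n\subset M$. Define $p_z\colon M\to M$ by $p_z(y)=s\,p^i_t(y/s)$ in the chart, and by the identity elsewhere. By (1) there are homeomorphisms $h_z$ of $M$ with $d(p_z,h_z)\to0$ as $z\to o$; we do not require them to be continuous in $z$. Embed $M$ in some $\R^l$, put $p_o=\id$ and $\nu(z)=\dist(z,o)$, and let
\[
E=\{(z,p_z(y),\nu(z)y): z\in Z,\ y\in M\}\subset Z\times M\times\R^l .
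\]
Let $\pi$ be the projection to $Z$. Over $Z\setminus\{o\}$ the coordinate $y$ trivializes $\pi$, and the fiber over $o$ is $E_o=\{o\}\times M\times\{0\}$. It follows that $E$ is closed and bounded, hence compact. The homeomorphism
\[
E_o\to\pi^{-1}(z),\qquad (o,x,0)\mapsto\big(z,\,p_zh_z^{-1}(x),\,\nu(z)h_z^{-1}(x)\big),
\]
moves points arbitrarily little as $z\to o$. Thus $\pi$ is completely regular. Its pullback under any map of a finite-dimensional cube into $Z$ is again completely regular, and so is a bundle by the Dyer--Hamstrom theorem. Therefore $\pi$ is a Serre fibration.

Suppose that $\pi$ is a Hurewicz fibration. Since $Z$ is metrizable, $\pi$ has a lifting function which lifts constant paths to constant paths \cite{hur}. Lifting the radial paths to $o$ gives a retraction $\alpha\colon E\to E_o$. Lifting the reversed paths gives a fiber-preserving map $\beta\colon Z\times E_o\to E$ which is the identity over $o$. Lifting a part of the radial path and then the way back gives a fiber-preserving homotopy from $\id_E$ to $\beta\circ(\pi,\alpha)$ which is stationary on $E_o$.

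Let $\hat f^i\colon T_i\times\sphere^2\to E$ send $(t,x)$ to the point over $(t,1)$ with coordinate $y=f^i_t(x)$. By (2), the images of these maps converge to $e=(o,0,0)\in E_o$, where the middle $0$ is the origin of the chart. The images of $\alpha\hat f^i$ also converge to $e$. For large $i$ we can therefore extend $\alpha\hat f^i$ over $T_i\times\ball^3$ by coning to $e$ in the chart of $E_o$. Apply $\beta$ to this extension and attach the homotopy described above. We obtain extensions $\hat F^i\colon T_i\times\ball^3\to E$ of $\hat f^i$ with $\pi\hat F^i(t,x)=(t,1)$. By continuity their images still converge to $e$. For large $i$, the $y$-coordinate $F$ of $\hat F^i$ then lies in $B$ and satisfies $|p^i_tF_t(x)|<1/2$. This contradicts (3).
\end{proof}

A locally trivial map over a compactum is a Hurewicz fibration. Hence Theorem \ref{T:example} gives the implication (c)$\Rightarrow$(a) of the Theorem in the Introduction, while (a)$\Rightarrow$(b) and (b)$\Rightarrow$(c) are Theorem \ref{T:U} and Corollary \ref{C:scd}. To obtain the Corollary, embed $Z$ in the Hilbert cube and pull $\pi$ back by a retraction onto $Z$. The result is a completely regular Serre fibration whose restriction over $Z$ is $\pi$.

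Two questions are not decided here. The first is whether \v{S}\v{c}epin's conjecture holds for $n=2,3$ over arbitrary bases, for instance over the Hilbert cube. The second is whether a Hurewicz fibration over the Hilbert cube with a fixed closed manifold as fiber must be locally trivial.

\end{document}
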